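# A short proof of Shevchishin's isotopy theorem for rational and ruled symplectic 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shevchishin proved that the homotopically trivial symplectomorphisms of a rational or ruled 4-manifold are classified up to smooth isotopy by a class $\tilde w_2\in H^1(X;\mathbb Z_2)$. We give a short proof for every genus, every number of blow-ups and every symplectic form. We blow down to a sphere bundle, straighten the map there, and blow up the isotopy. The last step is elementary, because points in a 4-manifold cannot braid.

## 1. Introduction

A closed symplectic 4-manifold $(X,\omega)$ is *rational or ruled* if it is one of the following:

- $\mathbb{CP}^2$ with a multiple of the Fubini–Study form;
- a symplectic blow-up, in $\ell\ge0$ disjoint balls of any sizes, of an $S^2$-bundle with symplectic fibres over a closed oriented surface $Y$.

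By [M1] and [T], this includes all the manifolds so named in [S]. "Isotopic" means smoothly isotopic unless stated otherwise.

As in [S], a diffeomorphism $F$ of $X$ is *homotopically trivial* if it acts trivially on $H_2(X;\mathbb Z)$ and is homotopic to a based map inducing the identity on $\pi_1$ and $\pi_2$. The second condition says that $F$ has a lift $\tilde F$ to the universal cover $\tilde X$ which commutes with the deck group and acts trivially on $H_2(\tilde X;\mathbb Z)$. We call such a lift a *marking*. The *secondary Stiefel–Whitney class* is
$$\tilde w_2(F)=w_2(T)/[S^1]\in H^1(X;\mathbb Z_2),$$
where $T$ is the mapping torus of $F$.

**Theorem** ([S, Theorem 1]). *Let $(X,\omega)$ be rational or ruled.*

*(i) For every $w\in H^1(X;\mathbb Z_2)$ there is a homotopically trivial symplectomorphism $F$ with $\tilde w_2(F)=w$.*

*(ii) A homotopically trivial symplectomorphism $F$ with $\tilde w_2(F)=0$ is isotopic to the identity.*

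The slash product requires a Künneth splitting for $T$. This is not specified in [S], and it matters when $X$ is not spin. We use the splitting determined by a marking (§3). The resulting class depends only on $F$, except on the nontrivial $S^2$-bundle over $T^2$. There $F$ is understood to come with a marking. In §6 we show that this proviso is unavoidable and that our convention loses nothing.

### Previous proofs

The only proof I know of the whole theorem is the original one; part (i) is credited there to Auroux. It follows singular rulings and triples of holomorphic sections along a path of almost complex structures, and performs birational surgeries on them. It then analyses the braid group of the singular values, using a comparison of squared Dehn twists in dimensions two and four. Part (i) is proved for model forms and transferred by the classification of symplectic forms.

Two special cases have later proofs.

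- Li, Li and Wu [LLW, Appendix A] treat rational $X$. They blow down, obtain a loop of symplectic ball embeddings, and trivialise it symplectically after shrinking the balls.
- Lin and Wu [LW, §2] treat $S^2$-bundles over surfaces of positive genus, without blow-ups. They compare symplectomorphisms with fibre-preserving diffeomorphisms.

### What is new

The contribution is a simpler proof of the full statement, including the blown-up irrational case, which neither later proof covers. We take the blow-down from [LLW] and treat the bundle as in [LW]. Three observations do the rest.

1. A *smooth* isotopy can be blown up whenever the centres of the balls trace contractible loops (Lemma 3). No symplectic control of the moving balls is needed, which also shortens the rational case.
2. Carrying the marking along the isotopy makes these loops contractible automatically. This replaces the braid group analysis.
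3. An explicit deformation of $\omega$ gives (i) for balls of any size, without model forms.

The proof uses no singular fibres, holomorphic sections, Dehn twists or braid groups. Part (ii) uses only holomorphic spheres of square $-1$ and $0$, and no inflation.

## 2. Standard tools

Besides Moser's method, we use the following classical facts.

**(A) Holomorphic spheres** (Gromov, McDuff; [M1, §§3–4], [W, Chapters 5–6]). In a closed symplectic 4-manifold:

1. Two collections $\{E_i\}$, $\{E_i'\}$ of disjoint exceptional symplectic spheres with $[E_i]=[E_i']$ are isotopic through such collections.
2. Given two fibrations by symplectic spheres in the same homology class, some diffeomorphism isotopic to the identity takes the fibres of the first to the fibres of the second.

We recall the reason. Make the two configurations holomorphic for $J_0$ and $J_1$, and join these by a generic path. For $0<t<1$, all nonconstant $J_t$-spheres have $c_1\geq1$. So an exceptional class cannot break. A fibre class $A$ could break only into two $(-1)$-spheres orthogonal to $A$, but $A^\perp=\mathbb ZA$ in a sphere bundle. Adjunction, positivity of intersections and automatic transversality then give a smooth family of configurations.

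**(B) Deformation implies isotopy** [M2, Theorem 1.2]. On a rational or ruled 4-manifold, two cohomologous symplectic forms that are joined by a path of symplectic forms are joined by a path of cohomologous ones. We use this only for (i).

**(C) Differential topology.**

- The inclusion $SO(3)\to\mathrm{Diff}^+(S^2)$ is a homotopy equivalence [Sm].
- Homotopic orientation-preserving diffeomorphisms of a closed oriented surface are isotopic [FM, §1.4].
- Restricting diffeomorphisms to a compact submanifold gives a fibration over the space of its embeddings [P].

For the single manifold $X=\mathbb{CP}^2$, the theorem follows from Gromov's result that the symplectomorphism group is connected [G]. We exclude this manifold from now on and make no other use of that result.

## 3. Twists and the class $\tilde w_2$

### The model

Let $q:(M,\omega_M)\to Y$ be the sphere bundle, $B=B_1\sqcup\dots\sqcup B_\ell\subset M$ the closed balls, and $E=E_1\sqcup\dots\sqcup E_\ell\subset X$ the exceptional spheres. Thus $X\setminus E=M\setminus B$. The standard coordinates on the $B_i$ extend to slightly larger disjoint balls.

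Diffeomorphisms of $X$ that are the identity near $E$ correspond to diffeomorphisms of $M$ that are the identity near $B$. The blow-up is $U(2)$-equivariant, so a diffeomorphism of $M$ that is a unitary map near each $B_i$ also induces a diffeomorphism of $X$.

Choose a closed disc $D\subset Y$ whose interior contains the images of the centres of the balls. The flow of a cut-off radial vector field gives an isotopy $h_t$ of $M$, with $h_0=\mathrm{id}$, which near each $B_i$ is a dilation $z\mapsto\lambda_tz$. Take $\lambda_1$ so small that the fibration
$$p=q\circ h_1:M\to Y$$
maps $B$ into the interior of $D$. Trivialise $p$ over $Y^\circ=Y\setminus\operatorname{int}D$. Then $Y^\circ\times S^2$ is a subset of both $M$ and $X$.

Write $\pi=\pi_1X=\pi_1M=\pi_1Y$, and let $A$ be the fibre class. The classes $A,[E_1],\dots,[E_\ell]$ form a basis of $A^\perp\subset H_2(X)$, over $\mathbb Z$ and over $\mathbb Z_2$.

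Distinct lifts of $E_i$ to $\tilde X$ are disjoint and have square $-1$. Hence:

$$\text{distinct lifts of }E_i\text{ are not homologous.}\tag{1}$$

Two markings of $F$ differ by a central element of $\pi$ that acts trivially on $H_2(\tilde X)$. So the marking is unique unless $Y=T^2$ and $\ell=0$.

### The class

If $Y=S^2$, then $H^1(X;\mathbb Z_2)=0$ and $\tilde w_2=0$. Suppose that $Y$ has positive genus, and use $\mathbb Z_2$ coefficients in this subsection. The mapping torus $T$ of a homotopically trivial $F$ has the Wang sequence
$$0\to H_3(X)\xrightarrow{\ i\ }H_3(T)\xrightarrow{\ \partial\ }H_2(X)\to0 .$$
By Poincaré duality, a Künneth splitting of $H^2(T)$ is a right inverse $s$ of $\partial$. The definition of $\tilde w_2$ then reads
$$\mathrm{PD}\,w_2(T)=s(W)+i\big(\mathrm{PD}\,\tilde w_2(F)\big),\qquad W=\mathrm{PD}\,w_2(X).\tag{2}$$

Since $W\cdot A=A\cdot A=0$, we need $s$ only on $A^\perp$. There it has a natural value, obtained by sweeping a sphere once around the mapping torus.

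Precisely, $\tilde X$ is $\mathbb R^2\times S^2$ blown up in all the lifts of the balls. So $H_3(\tilde X)=0$, and $H_2(\tilde X)$ has a basis consisting of the fibre and all the lifts of the $E_i$. The mapping torus $\tilde T$ of a marking covers $T$ with deck group $\pi$, and its Wang sequence gives $H_2(\tilde X)\cong H_3(\tilde T)$. The composite
$$H_2(\tilde X)\cong H_3(\tilde T)\to H_3(T)$$
is $\pi$-invariant. It therefore descends to the coinvariants $H_2(\tilde X)_\pi=A^\perp$, and this defines $s$ on $A^\perp$.

An isotopy carries a marking along and identifies the mapping tori and their covers, so it preserves $\tilde w_2$. On $T^2\times S^2$ the choice of marking is irrelevant, because $W=0$.

### Twists

Let $Y$ have any genus, and let $u:Y\to SO(3)$ be smooth and equal to $1$ near $D$. Define the *twist* $\tau_u$, on $M$ or on $X$, by
$$\tau_u(y,z)=(y,u(y)z)\quad\text{on }Y^\circ\times S^2,\qquad \tau_u=\mathrm{id}\quad\text{elsewhere}.$$
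Let $\tilde\tau_u$ be its lift to the universal cover that is the identity over all lifts of $D$.

We have $\pi_1SO(3)=\mathbb Z_2$ and $\pi_2SO(3)=0$. So $u$ is classified up to homotopy relative to $D$ by the induced homomorphism
$$[u]\in\mathrm{Hom}(\pi,\mathbb Z_2)=H^1(X;\mathbb Z_2).$$
Every class is represented by a map into $SO(2)$, because $H^1(Y;\mathbb Z)\to H^1(Y;\mathbb Z_2)$ is onto. Homotopic maps give isotopic twists. In particular, **$\tau_u$ is isotopic to the identity if $[u]=0$.**

**Lemma 1.** *The twist $\tau_u$ of $X$ is homotopically trivial, with marking $\tilde\tau_u$, and $\tilde w_2(\tau_u)=[u]$.*

*Proof.* We may assume that $Y$ has positive genus and that $u$ takes values in $SO(2)$.

The lift $\tilde\tau_u$ commutes with $\pi$ and fixes the above basis of $H_2(\tilde X)$, also over $\mathbb Z$. Similarly $\tau_u$ fixes $A^\perp$ pointwise. For $x\in H_2(X;\mathbb Z)\setminus A^\perp$, the class $\tau_{u*}x-x$ is therefore orthogonal to $A^\perp$, so it equals $kA$ for some $k$. The equality $(x+kA)^2=x^2$ gives $k=0$. Thus $\tau_u$ is homotopically trivial.

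Let $\gamma$ be an embedded loop in the interior of $Y^\circ$; such loops generate $H_1(X)$. Let $n\in S^2$ be a fixed point of $SO(2)$, and consider the torus
$$C=\gamma\times\{n\}\times S^1\subset T.$$
Along $C$, the tangent bundle of $T$ is the sum of a trivial bundle and the plane bundle with clutching function $u|_\gamma$. Hence $\langle w_2(T),C\rangle=[u](\gamma)$.

The class $s(W)$ is represented by $\Sigma\times S^1$, where $\Sigma$ is a union of spheres chosen among the $E_i$ and one fibre over $\partial D$. This cycle misses $C$. Intersecting (2) with $C$ gives $\langle w_2(T),C\rangle=\langle\tilde w_2(\tau_u),\gamma\rangle$. ∎

## 4. Proof of (ii)

The first lemma lets us blow down. It is standard (compare [LP, §2]).

**Lemma 2.** *A symplectomorphism $F$ of $X$ that fixes the classes $[E_i]$ is symplectically isotopic to one that is the identity near $E$.*

*Proof.* By (A1) there are embeddings $e_t:E\to X$ with symplectic images, where $e_0$ is the inclusion and $e_1(E_i)=F(E_i)$. Since $\mathrm{Diff}^+(S^2)$ is connected, we may take $e_1=F|_E$. By Moser's argument we may take every $e_t$ to be area-preserving.

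Cover $e_t$ by isomorphisms of the symplectic normal bundles, starting from the identity. The symplectic automorphism group of the normal bundle of $E$ retracts to $\mathrm{Map}(E,S^1)$, which is connected. So we may arrange that the final isomorphism is $dF$.

By existence and uniqueness of tubular neighbourhoods, these data extend to embeddings $e_t:U\to X$ of a tubular neighbourhood of $E$. They run from the inclusion to $F|_U$ and satisfy $e_t^*\omega=\omega$ at the points of $E$. After shrinking $U$, Moser's argument makes every $e_t$ symplectic and leaves $e_0$ and $e_1$ unchanged.

Since $H^1(U;\mathbb R)=0$, the family $e_t$ is generated by Hamiltonians. Cutting them off gives a Hamiltonian isotopy $\phi_t$ of $X$ with $\phi_1=F$ near $E$. Take $\phi_1^{-1}F$. ∎

The second lemma lets us blow up again.

**Lemma 3.** *Let $G_t$ be a smooth isotopy of $M$ such that $G_0$ and $G_1$ are the identity near $B$. Suppose that the centre of each ball traces a contractible loop. Then $G_0$ and $G_1$ induce isotopic diffeomorphisms of $X$.*

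*Proof.* Let $B'$ be a union of slightly larger balls on which $G_0$ and $G_1$ are the identity. Then $G_t|_{B'}$ is a loop in the space $\mathcal E$ of orientation-preserving smooth embeddings $B'\to M$.

Taking derivatives at the centres is a homotopy equivalence from $\mathcal E$ to the space of $\ell$ distinct ordered points of $M$, each with an oriented frame. The diagonals of $M^\ell$ have codimension four, so removing them does not change $\pi_1$. We obtain an exact sequence
$$\pi_1(SO(4))^\ell\to\pi_1(\mathcal E)\to\pi_1(M)^\ell .$$
By hypothesis our loop comes from the left-hand group. The map $\pi_1U(2)\to\pi_1SO(4)$ is onto, so the loop is homotopic to a loop of unitary rotations of the balls.

Lift this homotopy along the fibration $\mathrm{Diff}^+(M)\to\mathcal E$, keeping $G_0$ and $G_1$ fixed. The result is an isotopy from $G_0$ to $G_1$ that is unitary on each ball of $B'$ at all times. It induces an isotopy of $X$. ∎

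**Proposition 4.** *Let $F$ be a homotopically trivial symplectomorphism of $X$, with marking $\tilde F$. Then $(F,\tilde F)$ is isotopic to $(\tau_u,\tilde\tau_u)$ for some $u$.*

*Proof.* By Lemma 2 we may assume that $F$ is the identity near $E$. It then defines a symplectomorphism $G$ of $M$ that is the identity near $B$ and fixes $A$.

By (1), the marking $\tilde F$ maps each lift of each $E_i$ to itself, so it is the identity near these lifts. It therefore defines a lift $\tilde G$ of $G$ to $\tilde M$ that commutes with $\pi$ and is the identity on all lifts of the balls.

We now ignore the balls and isotope $G$ in three steps. We carry $\tilde G$ along, and it continues to commute with $\pi$.

*Step 1: preserve the ruling.* Apply (A2) to $q\circ G^{-1}$ and $q$. After an isotopy, $G$ maps fibres of $q$ to fibres of $q$. After the further isotopy $h_t^{-1}Gh_t$, it maps fibres of $p$ to fibres of $p$.

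*Step 2: fix the base.* Now $G$ covers a diffeomorphism $f$ of $Y$. This preserves orientation, since $G$ preserves $A$ and the orientation of $M$. Also $\tilde G$ covers a lift $\tilde f$ of $f$ to $\tilde Y$ that commutes with $\pi$. Hence $f$ is homotopic, and so isotopic, to the identity.

Such an isotopy carries $\tilde f$ to a central deck transformation. The centre of $\pi$ is trivial unless $Y=T^2$. In that case we append a loop of translations that cancels this deck transformation. Lift the isotopy to $M$ using a connection. Afterwards $\tilde G$ maps every fibre of $\tilde M\to\tilde Y$ to itself.

*Step 3: straighten the fibres.* Over a disc slightly larger than $D$, the map $G$ is given by a null-homotopic map into $\mathrm{Diff}^+(S^2)$. So a fibrewise isotopy makes $G$ the identity over a neighbourhood of $D$. Then $G$ is given by a map $Y\to\mathrm{Diff}^+(S^2)$ equal to $1$ near $D$. By (C), we can deform this map into $SO(3)$, keeping it equal to $1$ near $D$. Now $G=\tau_u$ for some $u$. Moreover $\tilde G=\tilde\tau_u$, since this is the only lift that preserves every fibre.

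Both ends of the lifted isotopy fix all lifts of the centres of the balls. So the centres trace contractible loops in $M$, and Lemma 3 gives an isotopy of $X$ from $F$ to $\tau_u$. It carries $\tilde F$ to $\tilde\tau_u$, by construction if $\ell=0$ and by uniqueness of markings if $\ell>0$. ∎

**Proof of (ii).** By Proposition 4, $F$ is isotopic to a twist $\tau_u$. By Lemma 1, $[u]=\tilde w_2(F)=0$. Hence $\tau_u$ is isotopic to the identity. ∎

## 5. Proof of (i)

**Proposition 5.** *Every twist $\tau=\tau_u$ is isotopic to a symplectomorphism of $(X,\omega)$.*

*Proof.* Write $\alpha\sim\beta$ if two forms on $X$ are joined by a path of symplectic forms.

The symplectic forms $\lambda_t^{-2}h_t^*\omega_M$ all equal $\omega_M$ near $B$. They therefore define symplectic forms on $X$. This gives $\omega\sim\omega'$, where the fibres of $Y^\circ\times S^2$ are $\omega'$-symplectic. Orient the fibres by $\omega'$, and orient $Y$ compatibly with the orientation of $X$.

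Next we use Thurston's device of adding a large form from the base, as in [M2, §3]. Let $K$ be the closure of $\{u\ne1\}$. Choose a 2-form $\sigma\ge0$ that is supported in the interior of $Y^\circ$ and positive on $K$. Let $\eta=p^*\sigma$, extended by zero to $X$. Then
$$d\eta=0,\qquad\eta^2=0,\qquad\tau^*\eta=\eta,\qquad\omega'\wedge\eta\geq0.$$
So $\omega'+N\eta$ is symplectic for all $N\geq0$.

The forms $\beta_t=(1-t)\omega'+t\,\tau^*\omega'$ equal $\omega'$ outside $K\times S^2$. On that compact set they are positive on the fibres, so $\beta_t\wedge\eta>0$ there. For large $N$ we thus have
$$(\beta_t+N\eta)^2=\beta_t^2+2N\,\beta_t\wedge\eta>0$$
everywhere, for all $t\in[0,1]$. Therefore
$$\omega\ \sim\ \omega'+N\eta\ \sim\ \tau^*(\omega'+N\eta)\ \sim\ \tau^*\omega .$$

By Lemma 1, $[\tau^*\omega]=[\omega]$. By (B) and Moser's theorem, there is a diffeomorphism $\phi$ isotopic to the identity with $\phi^*\tau^*\omega=\omega$. Then $\tau\circ\phi$ is the required symplectomorphism. ∎

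**Proof of (i).** Choose $u$ with $[u]=w$, and apply Proposition 5 and Lemma 1. ∎

## 6. Two remarks on the definition

**The convention loses nothing.** Propositions 4 and 5 do not mention $\tilde w_2$. They show that the isotopy classes of homotopically trivial symplectomorphisms are exactly those of the twists. The restriction formulas of [S, Lemma 2.1(iii), (iv)], applied to the hypersurfaces $\gamma\times S^2$, force the value $[u]$ on $\tau_u$. So any isotopy invariant with the properties stated in [S] agrees with ours on all these symplectomorphisms.

**The nontrivial bundle over $T^2$.** Here $W=A$. Compose the marking $\tilde\tau_u$ with a deck translation $c\in\mathbb Z^2$. The sphere that sweeps out $s(A)$ now also travels around the loop $c$ in the base, so $s(A)$ changes by $i[p^{-1}(c)]$. By (2), $\tilde w_2$ changes by the mod 2 Poincaré dual of $c$ in $T^2$.

By Proposition 4, every homotopically trivial symplectomorphism of this manifold therefore has a marking with $\tilde w_2=0$, and so is isotopic to the identity. This agrees with [LW, §2]. Thus (ii) holds here with no hypothesis on $\tilde w_2$. Part (i) holds for marked maps, as proved above, and cannot hold for any class that depends only on the isotopy class of $F$.
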